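\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[margin=3cm]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\avg}{\operatorname{avg}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title{Minimum-Flip Phylogenies and Trivially Perfect Editing\\ within a Constant Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consensus tree construction and the analysis of noisy mutation data both lead to the \emph{minimum-flip problem}: change as few entries of a binary matrix as possible so that it admits a perfect phylogeny. We give what is, to our knowledge, the first constant-factor approximation algorithm for this problem. We first show that the problem has no approximation scheme unless $\mathrm{P}=\mathrm{NP}$. We then describe a deterministic $32$-approximation based on LP rounding, together with a faster, purely combinatorial $54$-approximation. Both algorithms adapt the averaging test used in motif correlation clustering, so that it grows nested clusters without accumulating error from one level to the next. We finish with an application to social networks: a $70$-approximation for editing a graph into a trivially perfect (quasi-threshold) graph.
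\end{abstract}

\section{Introduction}

The perfect phylogeny is a basic model of evolution. One is given a binary matrix whose rows are \emph{taxa} (species or cells) and whose columns are \emph{characters} (traits or mutations). The matrix admits a perfect phylogeny if the taxa can be placed at the leaves of a rooted tree so that the carriers of each character form a clade. This happens exactly when the columns, read as sets of taxa, are pairwise nested or disjoint~\cite{gusfield}.

Measured matrices rarely have this property. Chen, Eulenstein, Fern\'andez-Baca and Sanderson~\cite{chen} proposed in 2002 to restore it by flipping the fewest entries. For a fully specified matrix, this is the \emph{minimum-flip consensus tree} problem. They proved that it is NP-hard and fixed-parameter tractable. They also gave a $2d$-approximation, where $d$ bounds the degrees of the taxon--character incidence graph. Later work produced faster parameterized algorithms~\cite{bbt}, a polynomial kernel~\cite{ku} and integer programs~\cite{chimani}, and closely related objectives are used to infer tumor phylogenies from single cells~\cite{phiscs}. We are not aware of any earlier approximation ratio that is independent of the input.

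The problem has several relatives. If entries may be missing, no constant ratio is possible unless $\mathrm{P}=\mathrm{NP}$~\cite{bbnt}, so an algorithm has to exploit the completeness of the matrix. If the ancestral state of each character is unknown, one obtains an unrooted problem. The counterpart for graphs is \emph{trivially perfect editing}, which Nastos and Gao~\cite{nastos} proposed as a model of nested communities and proved NP-hard. It has polynomial kernels~\cite{drange}, fast heuristics~\cite{brandes} and a constant ratio on graphs of bounded degree~\cite{nss}. Here too, we know of no earlier constant ratio for general inputs.

Our starting point is the method of Li, Puleo and Milenkovic~\cite{lpm} for motif correlation clustering, which builds on that of Charikar, Guruswami and Wirth~\cite{cgw}. They write a Linear Program (LP) over small higher-order patterns and extract from it a distance between a pivot and each vertex. An \emph{average} distance to the pivot decides whether a cluster is formed. Errors are then charged to the LP in groups, which works because every fractional value in a complete instance has a cost. We use characters as pivots and apply the averaging test to whole clusters built earlier. The new difficulty is that a cluster stays in play after it is formed, and may be absorbed many times. We show that the loss is nevertheless independent of the depth of the tree.

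We obtain four results. The minimum-flip problem is APX-hard (Theorem~\ref{thm:hard}). It has a $32$-approximation whose guarantee holds for each character separately (Theorem~\ref{thm:lp}), so the best achievable ratio is a constant greater than one unless $\mathrm{P}=\mathrm{NP}$. The number of flips needed is at most $54$ times the size of any maximal packing of forbidden submatrices, which gives an algorithm without an LP (Theorem~\ref{thm:comb}). Finally, trivially perfect editing has a $70$-approximation (Theorem~\ref{thm:tp}).

The closest algorithms are those of Cohen-Addad et al.~\cite{cdkpt} and An et al.~\cite{an} for hierarchical correlation clustering, which also merge clusters from the bottom up under the guidance of an LP. Their input comes divided into ordered levels, and their LP supplies a metric on each level. A matrix of characters supplies neither. We also borrow three general ideas. Bounding the error of each object by its own LP cost is the viewpoint of~\cite{pm}. Selecting representatives in order of LP cost is familiar from $k$-median rounding~\cite{cgts}. Our main lemma is a stopping-time argument in the style of John and Nirenberg~\cite{jn}.

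\section{Notation and problem formulation}

Let $V$ be a set of $n$ taxa. Each character $c\in[m]$ is given by a set $S_c\subseteq V$ and a weight $\lambda_c\ge 0$. A family of sets is \emph{laminar} if any two of its members are nested or disjoint; repeated and empty sets are allowed. We write $\one_S$ for the indicator vector of $S$, $\sd$ for symmetric difference, and $\avg_K f$ for the mean of a function $f$ on a nonempty set $K$. We also set $\varphi(t)=\min\{t,1-t\}$.

The \emph{minimum-flip} problem is
\[
\text{(MF)}\qquad \min\ \sum_{c=1}^m \lambda_c\,|S_c\sd K_c| \quad\text{over laminar families } K_1,\dots,K_m\subseteq V.
\]
The \emph{unrooted} problem (UMF) has the same objective. It requires only that, for all $c\neq d$, one of the four sets $K_c\setminus K_d$, $K_d\setminus K_c$, $K_c\cap K_d$ and $V\setminus(K_c\cup K_d)$ be empty. We write $\OPT$ for the optimum of the problem under discussion.

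A \emph{conflict} consists of two characters $c,d$ and three taxa $u\in S_c\setminus S_d$, $v\in S_d\setminus S_c$ and $w\in S_c\cap S_d$. It occupies six entries of the matrix, and every solution of MF flips at least one of them. Flips can create new conflicts, so a set of entries that meets every conflict need not be a solution.

The next theorem, whose proof is in Appendix~\ref{app:hard}, shows that a constant ratio is the right target.

\begin{theorem}\label{thm:hard}
There is an $\varepsilon>0$ such that approximating MF within a factor $1+\varepsilon$ is NP-hard, even if all weights equal one and all sets $S_c$ have size three.
\end{theorem}

A natural approach is to process the characters from small to large, letting each one merge some of the clusters formed so far. Three examples, each with unit weights and $\OPT=1$, show what can go wrong.

First, suppose that a character absorbs every cluster it meets. Take disjoint sets $X,Y$ of size $N\geq 3$ and a pair $\{x,y\}$ with $x\in X$ and $y\in Y$. On these three characters the rule merges $X$ with $Y$ and pays at least $N$. Second, suppose that a character absorbs only the clusters it contains. On the characters $X\cup\{a\}$ and $X\cup\{b,b'\}$, the latter loses all of $X$. These two failures suggest a test based on averages. Third, no test on the raw data suffices. If the input consists of $\{x,y\}$ and $N$ copies of $X$, then every copy pays once $\{x,y\}$ has become a cluster. The algorithm must therefore first learn which entries to distrust.

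\section{Main results}

We give two algorithms for MF. The first finds the doubtful entries with an LP. The second finds them by packing conflicts greedily, which is faster but gives a larger ratio. Both then use the same procedure to grow clusters.

Let $z_{cv}$ be the relaxed indicator of the event $v\in K_c$, and let $z_c=(z_{cv})_{v\in V}$. The LP cost of character $c$ is the linear function
\[
Y_c=\|z_c-\one_{S_c}\|_1=\sum_{v\in S_c}(1-z_{cv})+\sum_{v\notin S_c}z_{cv}.
\]
We use the natural relaxation that forbids conflicts (cf.~\cite{chimani}):
\begin{align}
\textbf{LP}\qquad \min\quad & \sum_{c=1}^m\lambda_cY_c \nonumber\\
\text{s.t.}\quad & (z_{cu}-z_{du})+(z_{dv}-z_{cv})+(z_{cw}+z_{dw}-1)\le 2 && (c\ne d;\ u,v,w\in V), \label{eq:lp}\\
& 0\le z_{cv}\le 1 && (c\in[m],\ v\in V). \nonumber
\end{align}
The taxa $u,v,w$ need not be distinct. Each bracket in~\eqref{eq:lp} is at most $1$, and for a laminar family one of the three is at most $0$. Hence the LP value is at most $\OPT$.

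We regard $1-z_{cv}$ as the distance from the pivot $c$ to the taxon $v$. Algorithm~\ref{alg:grow} maintains a partition of $V$, and each pivot merges the parts that are close to it on average. Parts are never split, so the output is laminar.

\begin{algorithm}[h]
\caption{Cluster growing with parameter $0<\alpha<1/2$}
\label{alg:grow}
\begin{algorithmic}
\STATE \textbf{Input:} an ordered list of pivots $c$, each with a vector $z_c\in[0,1]^V$
\STATE Let $\mathcal P$ be the partition of $V$ into singletons
\FOR{each pivot $c$, in order}
\STATE Let $\mathcal N(c)=\{K\in\mathcal P:\ \avg_K(1-z_c)\le\alpha\}$
\STATE Output $K_c=\bigcup_{K\in\mathcal N(c)}K$
\STATE If $|\mathcal N(c)|\ge2$, replace the parts in $\mathcal N(c)$ by the single part $K_c$
\ENDFOR
\end{algorithmic}
\end{algorithm}

The procedure is accurate as long as each pivot is clearly not contained in any earlier one.

\begin{lemma}\label{lem:grow}
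Let $z$ be feasible for the LP, and let $\beta\ge0$ satisfy $\gamma:=\alpha+\beta/2<1/2$. Suppose that whenever a pivot $c$ precedes a pivot $d$, some taxon $v$ has $z_{dv}-z_{cv}\ge1-\beta$. Then every pivot $d$ satisfies
\[
\|\one_{K_d}-z_d\|_1\ \le\ \frac{1-\alpha}{\alpha}\cdot\frac{1+2\gamma}{1-2\gamma}\cdot Y_d .
\]
\end{lemma}
\begin{proof} See Appendix~\ref{app:grow}. \end{proof}

To meet the hypothesis, we thin out the characters. Fix a total order $\prec$ in which $\|z_c\|_1$ is nondecreasing. Two characters $c\prec d$ are \emph{twins} if $z_{dv}-z_{cv}<3/4$ for all $v\in V$. Twins turn out to be so similar that they can share a cluster.

\begin{algorithm}[h]
\caption{Rounding with pivot selection}
\label{alg:round}
\begin{algorithmic}
\FOR{each character $d$, in nondecreasing order of $Y_d$}
\IF{$d$ is a twin of a pivot $c$ selected earlier}
\STATE Let $\pi(d)=c$
\ELSE
\STATE Select $d$ as a pivot and let $\pi(d)=d$
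\ENDIF
\ENDFOR
\STATE Run Algorithm~\ref{alg:grow} on the pivots, in the order $\prec$, with $\alpha=1/6$
\STATE Output $K_d=K_{\pi(d)}$ for every character $d$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:lp}
Given any feasible solution of the LP, Algorithm~\ref{alg:round} returns a laminar family with $|S_d\sd K_d|\le 32\,Y_d$ for every character $d$. In particular, MF has a deterministic polynomial-time $32$-approximation.
\end{theorem}
\begin{proof} See Appendix~\ref{app:lp}. \end{proof}

\begin{corollary}
The problem of minimizing $\max_c\lambda_c|S_c\sd K_c|$ over laminar families has a $32$-approximation, and UMF has a $48$-approximation.
\end{corollary}
\begin{proof}
For the first claim, minimize $\max_c\lambda_cY_c$ over the feasible region of the LP and apply Theorem~\ref{thm:lp}.

For the second, form one MF instance for each $r\in V$ by complementing every $S_c$ that contains $r$. Undoing the complementations turns any solution of this instance into a UMF solution of the same cost. It therefore suffices to show that one of the $n$ instances has optimum at most $\frac32\OPT$.

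Take an optimal UMF solution $(K_c^*)$, and complement $K_c^*$ whenever $S_c$ is complemented. For the characters with $r\notin S_c\sd K_c^*$, the resulting sets all avoid $r$, so they form a laminar family. For every other character use the better of $\emptyset$ and $V$, which needs at most $n/2$ flips. For a uniformly random $r$, the expected cost is at most
\[
\OPT+\sum_c\lambda_c\,\frac{|S_c\sd K_c^*|}{n}\cdot\frac n2=\frac32\,\OPT. \qedhere
\]
\end{proof}

The LP has $\Theta(m^2n^3)$ constraints. For unit weights it can be avoided altogether.

\begin{theorem}\label{thm:comb}
Suppose that a family of $k$ conflicts is pairwise entry-disjoint and is maximal with this property. Then at most $54k$ flips make the input laminar. Such a family and the flips can be found in time $O(m^2n)$, which gives a $54$-approximation for MF with unit weights.
\end{theorem}
\begin{proof} See Appendix~\ref{app:comb}. \end{proof}

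\section{Nested communities in social networks}

A graph is \emph{trivially perfect} if it has no induced path or cycle on four vertices. Equivalently, there is a rooted forest on its vertices such that two vertices are adjacent exactly when one is an ancestor of the other~\cite{wolk,golumbic}. In the community model of~\cite{nastos}, the trees are the communities and the ancestor relation describes their internal hierarchy. Given a graph $G$ on $V$, \emph{trivially perfect editing} asks for a trivially perfect graph $H$ on $V$ that minimizes $|E(G)\sd E(H)|$.

The descendant sets of a forest are laminar, but an edge of $G$ does not say which of its endpoints is the ancestor. We show that letting the degrees in $G$ decide costs a factor of at most $7$. Once this order is fixed, each vertex witnesses that its own set is contained in no earlier one. Lemma~\ref{lem:grow} then applies with $\beta=0$, and rounding costs a further factor of $10$.

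\begin{theorem}\label{thm:tp}
Trivially perfect editing has a deterministic polynomial-time $70$-approximation.
\end{theorem}
\begin{proof} See Appendix~\ref{app:tp}. \end{proof}

\appendix

\section{Proof of Theorem~\ref{thm:hard}}\label{app:hard}

We use the following result of Petrank~\cite{petrank} on three-dimensional matching. There are constants $B$ and $\delta>0$ for which this task is NP-hard: given a $3$-uniform hypergraph with $n_0$ vertices, degrees at most $B$ and maximum matching size $\nu_0$, distinguish $\nu_0=n_0/3$ from $\nu_0\le(1-\delta)n_0/3$. Let $m_0\le Bn_0$ be the number of triples.

We first ensure that two triples share at most one vertex. For each triple $\{x_0,x_1,x_2\}$, add nine vertices $p_i,q_i,r_i$ with $i\in\mathbb Z_3$, and replace the triple by the seven triples
\[
\{p_i,q_i,r_i\}\ \ (i\in\mathbb Z_3),\qquad \{x_i,q_i,r_{i+1}\}\ \ (i\in\mathbb Z_3),\qquad \{p_0,p_1,p_2\}.
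\]
The first three are disjoint and use no old vertex. The last four are also disjoint. Any four disjoint triples of this gadget cover all twelve of its vertices. The new hypergraph therefore has $n=n_0+9m_0$ vertices, $m=7m_0$ triples and maximum matching size $\nu=3m_0+\nu_0$. Its triples are our characters.

If $\nu_0=n_0/3$, keep the triples of a perfect matching and shrink every other triple to a singleton. This solution costs $2m-2n/3$.

Now consider an arbitrary solution, and define the \emph{gain} of $c$ as $\max\{0,2-|S_c\sd K_c|\}$. The gain is $2$ if $K_c=S_c$, it is $1$ if $K_c$ is a $2$-subset or a $4$-element superset of $S_c$, and it is $0$ otherwise. Among the sets $K_c$ with positive gain, the distinct maximal ones are disjoint. Fix such a maximal set $X$. We bound the total gain of the characters with $K_c\subseteq X$, using that a pair lies in at most one triple.

\textbf{Case 1:} $|X|=2$. The total gain is $1$.

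\textbf{Case 2:} $|X|=3$. Then $X$ is a triple, and no pair inside $X$ lies in another triple. The total gain is $2$.

\textbf{Case 3:} $|X|=4$. Then $X=K_c$ for a triple $S_c\subset X$, which gains $1$ and is the only triple inside $X$. Any other triple that gains must use a pair containing the vertex of $X\setminus S_c$. A laminar family has at most one such pair, so the total gain is at most $2$.

The gain exceeds $|X|/2$ only in Case~2, where the excess is $1/2$. The sets $X$ in that case form a matching. Hence every solution costs at least
\[
2m-\frac n2-\frac\nu2=\Big(2m-\frac{2n}3\Big)+\frac12\Big(\frac{n_0}3-\nu_0\Big).
\]
If $\nu_0\le(1-\delta)n_0/3$, the last term is at least $\delta n_0/6$. Since $2m\le14Bn_0$, any $\varepsilon<\delta/(84B)$ proves the theorem.

\section{Proof of Lemma~\ref{lem:grow}}\label{app:grow}

Fix a pivot $d$, and put $f=z_d$ and $\kappa=(1+2\gamma)/(1-2\gamma)$. By a \emph{cluster} we mean a set that belongs to $\mathcal P$ at some time before $d$ is processed. Every cluster that is not a singleton was created by an earlier pivot from two or more smaller clusters, which we call its \emph{children}.

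\paragraph{Centers.}
Let $c$ be a pivot that precedes $d$, and choose $v$ with $z_{dv}-z_{cv}\ge1-\beta$. Substituting this $v$ into~\eqref{eq:lp} gives
\[
f(w)-f(u)\le\beta+(1-z_{cu})+(1-z_{cw})\qquad\text{for all }u,w\in V.
\]
Thus the closed intervals with midpoints $f(u)$ and radii $\beta/2+1-z_{cu}$, for $u\in V$, intersect pairwise. They therefore have a common point $t_c$.

Define the \emph{center} of a cluster $K$ by $t(K)=f(u)$ if $K=\{u\}$, and by $t(K)=t_c$ if $c$ created $K$. In the latter case each child of $K$ passed the averaging test of $c$, so
\begin{equation}\label{eq:child}
\avg_{K'}|f-t(K)|\le\frac\beta2+\alpha=\gamma\qquad\text{for every child $K'$ of $K$}.
\end{equation}
Averaging over the children gives
\begin{equation}\label{eq:self}
\avg_{K}|f-t(K)|\le\gamma ,
\end{equation}
and this holds trivially for singletons as well.

\paragraph{High and low clusters.}
Call $K$ \emph{high} if $t(K)\ge1/2$, and \emph{low} otherwise. We claim that
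\begin{equation}\label{eq:claim}
\avg_K(1-f)\le\kappa\,\avg_K\varphi(f)\ \text{ if $K$ is high},\qquad
\avg_K f\le\kappa\,\avg_K\varphi(f)\ \text{ if $K$ is low}.
\end{equation}
We use induction on $|K|$. For singletons the claim holds because $\kappa\ge1$. For a larger cluster $K$, it suffices to prove, on each child $K'$, the inequality that is required of $K$.

If $K'$ has the same type as $K$, this is the induction hypothesis. Otherwise, $1/2$ lies between $t(K)$ and $t(K')$. The convex function $t\mapsto\avg_{K'}|f-t|$ is at most $\gamma$ at both of these points, by~\eqref{eq:child} and by~\eqref{eq:self} applied to $K'$. Hence $\avg_{K'}|f-1/2|\le\gamma$. Since $\varphi(f)=1/2-|f-1/2|$, we obtain
\[
\avg_{K'}\varphi(f)\ge\tfrac12-\gamma
\qquad\text{and}\qquad
\max\{\avg_{K'}f,\ \avg_{K'}(1-f)\}\le\tfrac12+\gamma .
\]
So both inequalities in~\eqref{eq:claim} hold on $K'$, and the claim follows. The induction stops at the first change of type, which is why the factor $\kappa$ is paid only once.

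\paragraph{Charging.}
Let $K$ be a part of $\mathcal P$ when $d$ is processed, and let $\mu=\avg_Kf$. Whichever type $K$ has, \eqref{eq:claim} gives $\varphi(\mu)\le\kappa\,\avg_K\varphi(f)$.

\textbf{Case 1:} \emph{$K$ is absorbed.} Then $\mu\ge1-\alpha>1/2$, and $\avg_K|\one_{K_d}-f|=1-\mu=\varphi(\mu)$.

\textbf{Case 2:} \emph{$K$ is not absorbed.} Then $\mu<1-\alpha$, and $\avg_K|\one_{K_d}-f|=\mu$. If $\mu\le1/2$, this equals $\varphi(\mu)$. Otherwise $\varphi(\mu)=1-\mu>\alpha$, so $\mu\le\frac{1-\alpha}{\alpha}\varphi(\mu)$.

Multiplying by $|K|$ and summing over the parts, we get
\[
\|\one_{K_d}-f\|_1\le\frac{1-\alpha}{\alpha}\,\kappa\sum_{v\in V}\varphi(f(v)).
\]
Every entry of the matrix is either $0$ or $1$, so $\varphi(f(v))\le|f(v)-\one_{S_d}(v)|$ for all $v$. The sum is therefore at most $Y_d$.

\section{Proof of Theorem~\ref{thm:lp}}\label{app:lp}

Every output set is one of the sets produced by Algorithm~\ref{alg:grow}, so the output is laminar. No two pivots are twins. Hence Lemma~\ref{lem:grow} applies with $\alpha=1/6$, $\beta=1/4$ and $\gamma=7/24$, and gives
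\begin{equation}\label{eq:pivot}
\|\one_{K_c}-z_c\|_1\le5\cdot\frac{19}5\,Y_c=19\,Y_c\qquad\text{for every pivot }c.
\end{equation}

Next, let $c\prec d$ be twins. Put $y(v)=|z_{cv}-\one_{S_c}(v)|+|z_{dv}-\one_{S_d}(v)|$, so that $\sum_vy(v)=Y_c+Y_d$.

\textbf{Case 1:} $v\in S_d\setminus S_c$. Then $z_{dv}-z_{cv}=1-y(v)<3/4$. Thus $y(v)>1/4$, and $z_{dv}-z_{cv}\le3y(v)$.

\textbf{Case 2:} $v\notin S_d\setminus S_c$. Then $\one_{S_d}(v)\le\one_{S_c}(v)$, and $z_{dv}-z_{cv}\le y(v)$.

Since $\|z_c\|_1\le\|z_d\|_1$, the positive coordinates of $z_d-z_c$ carry at least half of its norm. Therefore
\begin{equation}\label{eq:twin}
\|z_d-z_c\|_1\le6\,(Y_c+Y_d).
\end{equation}
This bound is symmetric in $c$ and $d$, so it holds for twins in either order.

Finally, let $d$ be any character and let $c=\pi(d)$. Then $Y_c\le Y_d$, and $c$ is either $d$ or a twin of $d$. By~\eqref{eq:pivot} and~\eqref{eq:twin},
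\[
|K_d\sd S_d|\le\|\one_{K_c}-z_c\|_1+\|z_c-z_d\|_1+\|z_d-\one_{S_d}\|_1\le(19+12+1)\,Y_d=32\,Y_d .
\]

\section{Proof of Theorem~\ref{thm:comb}}\label{app:comb}

\paragraph{The algorithm.}
Mark the $6k$ entries of the given conflicts. Let $Q_c$ be the set of taxa marked in column $c$, and put $A_c=S_c\setminus Q_c$ and $B_c=S_c\cup Q_c$. Run Algorithm~\ref{alg:round} with the following changes:
\begin{itemize}
\item the order $\prec$ is by nondecreasing $|S_c|$, and $c\prec d$ are twins if $A_d\subseteq B_c$;
\item pivots are selected in nondecreasing order of $|Q_c|$;
\item Algorithm~\ref{alg:grow} is run with $z_c=\one_{A_c}$ and $\alpha=1/3$.
\end{itemize}
A pivot $c$ thus absorbs a part when at least two thirds of that part lies in $A_c$.

\paragraph{The cost of a pivot.}
Fix a pivot $d$, and define clusters and children as in Appendix~\ref{app:grow}. For every earlier pivot $c$ there is a taxon in $A_d\setminus B_c$. If $A_c\setminus B_d$ and $A_c\cap A_d$ were both nonempty, we would have a conflict with no marked entry, contrary to maximality. So $A_c\subseteq B_d$ or $A_c\cap A_d=\emptyset$.

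Call a cluster created by $c$ \emph{high} if $A_c\subseteq B_d$, and \emph{low} otherwise. Call a singleton high if it lies in $B_d$, and low otherwise. A high cluster, and each of its children, has at least two thirds of its elements in $B_d$. A low cluster, and each of its children, has at most one third of its elements in $A_d$. We claim that
\[
|K\setminus B_d|\le|K\cap Q_d|\ \text{ if $K$ is high},\qquad |K\cap A_d|\le|K\cap Q_d|\ \text{ if $K$ is low}.
\]
This is clear for singletons. For a larger cluster we sum over the children. Those of the same type are covered by induction. A child of the opposite type has at least two thirds of its elements in $B_d$ and at most one third in $A_d$. At least one third of it then lies in $Q_d=B_d\setminus A_d$, so it satisfies both inequalities.

Let $K$ be a part when $d$ is processed. Write $a=|K\cap A_d|$, $b=|K\setminus B_d|$ and $q=|K\cap Q_d|$. The claim gives $\min\{a,b\}\le q$.

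\textbf{Case 1:} \emph{$K$ is absorbed.} Then $a\ge b$, so $b\le q$. The number of flips inside $K$ is at most $b+q\le2q$.

\textbf{Case 2:} \emph{$K$ is not absorbed.} Then $a<2(b+q)$. Since $a\le q$ or $b\le q$, we get $a\le4q$. The number of flips inside $K$ is at most $a+q\le5q$.

Summing over the parts gives $|K_d\sd S_d|\le5|Q_d|$.

\paragraph{The total cost.}
If $c\prec d$ are twins, then $S_d\setminus S_c\subseteq Q_c\cup Q_d$. Since $|S_c|\le|S_d|$, this yields the symmetric bound $|S_c\sd S_d|\le2(|Q_c|+|Q_d|)$. Every character $d$ has $|Q_{\pi(d)}|\le|Q_d|$, so it needs at most $(5+4)|Q_d|$ flips. The total is at most $9\cdot6k=54k$. Each of the $k$ disjoint conflicts requires its own flip, so $k\le\OPT$ for unit weights.

\paragraph{Running time.}
To find a maximal family, consider the pairs of characters one at a time. List the taxa that are unmarked in both columns and show the patterns $10$, $01$ and $11$. Repeatedly take one taxon from each of the three lists and mark the resulting conflict, until some list is empty. This takes time $O(n)$ per pair. Marks are never removed, so no unmarked conflict remains at the end. Each twin test and each iteration of Algorithm~\ref{alg:grow} also takes time $O(n)$.

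\section{Proof of Theorem~\ref{thm:tp}}\label{app:tp}

Let $\prec$ be a total order of $V$ by nondecreasing degree in $G$. Put $V_v=\{u:u\preceq v\}$ and $S_v=N_G[v]\cap V_v$, where $N_G[v]$ is the closed neighborhood of $v$. Call a family $\mathcal K=(K_v)_{v\in V}$ \emph{anchored} if it is laminar and $v\in K_v\subseteq V_v$ for every $v$. Let $H(\mathcal K)$ be the graph in which $u\prec v$ are adjacent when $u\in K_v$. Then
\[
|E(H(\mathcal K))\sd E(G)|=\sum_{v\in V}|K_v\sd S_v|,
\]
and we call this number the cost of $\mathcal K$.

The sets of an anchored family are nonempty and distinct, so inclusion arranges them in a rooted forest. For $u\prec v$ we have $v\notin K_u$, and laminarity then shows that $u\in K_v$ if and only if $K_u\subset K_v$. Hence $H(\mathcal K)$ is the ancestor graph of this forest, and it is trivially perfect. The theorem follows from the two steps below.

\paragraph{Step 1: The cheapest anchored family can be approximated within a factor $10$.}
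Solve the LP for the sets $S_v$ with unit weights, adding the constraints $z_{vv}=1$, and $z_{vu}=0$ for $u\succ v$. Every anchored family is feasible. Run Algorithm~\ref{alg:grow} with $\alpha=1/4$, using all vertices as pivots in the order $\prec$.

A singleton $\{u\}$ fails the test of every pivot before $u$, and it passes the test of $u$. So the output is anchored. For $c\prec d$ we have $z_{dd}-z_{cd}=1$, so Lemma~\ref{lem:grow} applies with $\beta=0$ and $\gamma=1/4$. It gives $\|\one_{K_v}-z_v\|_1\le9Y_v$, and hence $|K_v\sd S_v|\le10Y_v$.

\paragraph{Step 2: Some anchored family costs at most $7\,\OPT$.}
Let $H$ be an optimal trivially perfect graph, and fix a rooted forest that represents it. Each vertex counts as its own ancestor and descendant. Write $N[v]=N_H[v]$ and $h(v)=|N[v]|$. If $r$ is an ancestor of $x$, then $N[x]\subseteq N[r]$, and so $|N[r]\setminus N[x]|=h(r)-h(x)$.

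Let $a_v$ and $b_v$ be the numbers of edges at $v$ in $E(H)\setminus E(G)$ and in $E(G)\setminus E(H)$, respectively. Then $\sum_v(a_v+b_v)=2\,\OPT$ and $|N_G[v]|=h(v)-a_v+b_v$. By the choice of $\prec$,
\begin{equation}\label{eq:deg}
h(r)-h(v)\le a_r+b_v\qquad\text{whenever } r\preceq v.
\end{equation}

\emph{Deleting edges.} For each vertex $r$, define
\[
T_r=\{x\text{ a descendant of } r:\ h(r)-h(x)\le\tfrac32a_r\},\qquad
L_r=\bigcup_{x\in T_r}\big(N[r]\setminus N[x]\big).
\]
Since $h$ does not increase down the forest, $T_r$ is a subtree rooted at $r$. Each set in the union has at most $\frac32a_r$ elements. We claim that $|L_r|\le3a_r$.

\textbf{Case 1:} \emph{No vertex has two children in $T_r$.} Then $L_r=N[r]\setminus N[x]$, where $x$ is the lowest vertex of $T_r$.

\textbf{Case 2:} \emph{Some vertex has two children in $T_r$.} Let $s$ be the highest such vertex of $T_r$, with children $x_1,x_2\in T_r$. The set $N[x_1]\cap N[x_2]$ consists of the ancestors of $s$. Every $x\in T_r$ is an ancestor or a descendant of $s$, so $N[x]$ contains this set. Hence $L_r\subseteq(N[r]\setminus N[x_1])\cup(N[r]\setminus N[x_2])$.

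This proves the claim. Obtain $H_1$ from $H$ by deleting all edges $rw$ with $w\in L_r$. At most $3\sum_ra_r$ edges are deleted.

\emph{Adding edges.} Let $K_v$ be the connected component of $v$ in the induced graph $H_1[V_v]$. For $u\prec v$, the set $K_u$ is connected in $H_1[V_v]$, so it is contained in $K_v$ or disjoint from it. Thus $\mathcal K=(K_v)$ is anchored, and $H(\mathcal K)$ contains $H_1$.

Fix $v$, and let $\rho$ be its highest ancestor with $h(\rho)-h(v)\le3b_v$. We claim that $K_v\subseteq N[\rho]$. If not, then $H_1[V_v]$ has an edge $rw$ with $r\in N[\rho]$ and $w\notin N[\rho]$. The vertex $r$ is not a descendant of $\rho$, since that would give $N[r]\subseteq N[\rho]$. So $r$ is a proper ancestor of $\rho$, and $g:=h(r)-h(v)>3b_v$. By~\eqref{eq:deg},
\[
g\le a_r+b_v<a_r+g/3 .
\]
Therefore $g<\frac32a_r$, which means that $v\in T_r$. It follows that
\[
w\in N[r]\setminus N[\rho]\subseteq N[r]\setminus N[v]\subseteq L_r .
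\]
So the edge $rw$ was deleted, a contradiction.

Consequently $|K_v\setminus N[v]|\le h(\rho)-h(v)\le3b_v$, and $H(\mathcal K)$ has at most $3\sum_vb_v$ edges outside $H$. Altogether,
\[
|E(H(\mathcal K))\sd E(H)|\le3\sum_v(a_v+b_v)=6\,\OPT ,
\]
so $\mathcal K$ costs at most $7\,\OPT$.

\end{document}
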